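# Curie Temperature for Small World Ising Systems with Distance-Dependent Shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract**

The dependence of the Curie temperature on the concentration $p$ of random shortcuts is derived rigorously when their mean strength decays with length as $p\,r^{-d-s}$. In 1D, $T_C\sim 2J(1-s)/|\ln p|$ for $0<s<1$. In 2D, the shift of $T_C$ has the exact order $p^{1/(7/4-s)}$ for $0<s<3/4$ and the exact order $p$ for $s>3/4$. No distribution of shortcuts produces a 2D shift larger than $Cp^{4/7}$.

## 1. Introduction

We study Ising spins on a lattice to which a few random shortcuts have been added, as in Small World networks [1]. The shortcuts raise the Curie temperature. The size of the effect depends on their concentration $p$, their lengths and their couplings.

Most earlier work concerns shortcuts whose probability and coupling do not depend on length. The chain then has $T_C\propto1/|\ln p|$ [2]. From a count of domain walls, Meilikhov and Farzetdinova [3] proposed shifts $p^{1/2}$ in 2D and $p^{2/3}$ in 3D, and compared them with the simulations of Herrero [4]. The scaling argument of Hastings [5] and the effective field theory of Ostilli and Mendes [6] give instead $p^{1/\gamma}$, which is $p^{4/7}$ in 2D.

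Length-dependent shortcuts have been simulated on chains [7, 8]. For a weak non-random tail $r^{-2-s}$ in the plane, dimensional analysis predicts the crossover exponent $7/4-s$ [9, 10]. The rigorous theory of weak non-planar perturbations [11, 12] assumes a fixed finite range. We know of no proof of the order of the shift for slowly decaying tails.

In this paper we determine that order, up to constant factors, for every $s\ne3/4$ and for quenched shortcuts of any strength. The upper bound holds for an arbitrary distribution of shortcuts. A mean-field estimate sees only their total weight and gives $p^{4/7}$ for every $s$. We improve on it by showing that a shortcut of length $r$ below the correlation length has effective weight at most $r^{3/4}$, up to a logarithm. The argument adapts Kesten's stability method [13] to a non-planar model, starting from estimates of Duminil-Copin and Manolescu [14].

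## 2. Rigorous theory for the concentration dependence of the Curie temperature

### 2.1. Averaging over the shortcuts

On $\mathbb Z^d$ let

$$H=-J\sum_{\langle uv\rangle}\sigma_u\sigma_v-\sum_{\{u,v\}}J_{uv}\sigma_u\sigma_v .$$

The first sum is over lattice edges and the second over all pairs. The $J_{uv}\in[0,\infty)$ are independent, with a law depending only on $\pm(u-v)$. We assume that the *mean strength*

$$w(x)=\mathbb E\tanh(J_{0x}/J)$$

is summable, and put $T_C=\sup\{T:\mathbb E\langle\sigma_0\rangle^+>0\}$, with $k_B=1$. The main example is

$$w(x)\asymp p\,|x|^{-d-s},\qquad x\neq0. \tag{1}$$

It covers shortcuts present with probability $p|x|^{-d-s+\alpha}$ and coupling $J^+|x|^{-\alpha}$, for $0\le\alpha\le d+s$.

Here $|x|$ is the maximum norm, and $B_r(u)$ is the box of radius $r$ about $u$, with $B_r=B_r(0)$. We write $b=J/T$, $\sigma_e=\sigma_u\sigma_v$ for a pair $e=uv$, and $\operatorname{osc}=\max-\min$. The constants $c,C$ are absolute, except in statements about (1), where they may depend on $s$ and on the constants in (1).

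We use the Griffiths inequalities and the bound $|\langle\sigma_A\rangle^\zeta|\le\langle\sigma_A\rangle^+$ for any spin boundary condition $\zeta$ [15]. We also use the Fortuin–Kasteleyn (FK) representation and its monotonicity properties [16]. In it, an edge of dimensionless coupling $K$ is open, given all other edges, with probability between $\tanh K$ and $1-e^{-2K}$.

Put $\bar t(x)=\mathbb E\tanh(J_{0x}/T)$. Concavity of $\tanh$ gives

$$\min(1,b)\,w\le\bar t\le\max(1,b)\,w .$$

Let $m(t)$ be the spontaneous magnetization of the non-random model whose shortcuts have dimensionless couplings $K(x)=\operatorname{artanh}t(x)$.

**Lemma 1.** $m(\bar t/2)\le\mathbb E\langle\sigma_0\rangle^+\le m(\bar t)$.

*Proof.* Work in finite volume with truncated range. As a function of the hyperbolic tangent $t$ of one shortcut coupling, the magnetization equals $m_0+m_1t/(1+\rho t)$. Here $m_1=\operatorname{Cov}(\sigma_0,\sigma_e)\ge0$ and $\rho=\langle\sigma_e\rangle\in[0,1]$ are computed without that coupling. Moreover,

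$$\frac{\bar t/2}{1+\rho\bar t/2}\le\frac{\bar t}{2}\le\mathbb E\frac{t}{1+\rho t}\le\frac{\bar t}{1+\rho\bar t}.$$

Replace the couplings one at a time, then take the monotone limits in range and volume. ∎

It therefore suffices to treat non-random couplings.

### 2.2. One dimension

**Theorem 1.** *Let $d=1$ and assume (1) with $0<s<1$. As $p\to0$,*

$$\frac{2J}{T_C}=\frac{|\ln p|}{1-s}+O(\ln|\ln p|).$$

*Proof.* Let $b\ge1$ and $\xi=e^{2b}$.

For order, take $t=\bar t/2\ge w/2$. The FK measure dominates independent percolation in which lattice edges are closed with probability at most $2/\xi$ and shortcuts are open with probability $t(x)$. Cut the chain into blocks of length $n=\lfloor\eta\xi\rfloor$. Each block is internally connected with probability at least $1-2\eta$. Two connected blocks at block distance $j$ are linked with probability at least $1-\exp(-cpn^{1-s}j^{-1-s})$.

By the Newman–Schulman theorem [17], this site-bond model percolates when $\eta$ is small and $pn^{1-s}$ is large. Thus there is order if $p\xi^{1-s}\ge C$.

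For disorder, suppose that $bp\xi^{1-s}$ is small and take $t=\bar t$. Then $K\le2bw$, so $\sum_xK(x)\min(|x|,\xi)$ is small. The FK measure is dominated by independent percolation in which lattice edges are closed with probability $1/\xi$ and shortcuts are open with probability at most $2K(x)$.

First keep only shortcuts of length at most $\xi$. A given edge is spanned by an open one with probability at most $1/2$. An interval of length $\lceil\xi\rceil$ therefore contains a closed, unspanned edge with probability at least $c$, independently for intervals more than $2\xi$ apart. So the mean cluster size is at most $C\xi$. The remaining shortcuts have branching number at most $C\xi\sum_{|x|>\xi}K(x)<1$, and all clusters are finite.

We conclude that $c/(p|\ln p|)\le e^{2(1-s)J/T_C}\le C/p$. ∎

### 2.3. Two dimensions

Let $T_C^0$ be the Onsager temperature, $b_c=J/T_C^0$ and $\tau=T_C/T_C^0-1$. Define

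$$g_L(x)=\begin{cases}|x|^{3/4}\ln\big(2+\min(|x|,L/|x|)\big),&0<|x|\le L,\\ L^{3/4},&|x|>L.\end{cases}$$

**Theorem 2.** *There are absolute constants $c,C>0$ such that the following hold for every distribution of shortcuts on $\mathbb Z^2$ and every integer $L\ge C$.*

*(a) If $L\sum_xw(x)g_L(x)\le c$, then $\tau\le C/L$.*

*(b) If, for some $R\ge CL$, one has $w(x)\ge CL^{-7/4}R^{-2}$ for all $0<|x|\le R$, then $\tau\ge c/L$.*

*(c) $\tau\ge c\min\{w(e_1),w(e_2)\}$, where $e_1,e_2$ are the unit vectors.*

**Corollary.** *Assume (1) with $d=2$. As $p\to0$,*

$$\tau\asymp\begin{cases}p^{1/(7/4-s)},&0<s<3/4,\\ p,&s>3/4,\end{cases} \tag{2}$$

*and $cp\le\tau\le Cp\ln^2p$ for $s=3/4$.*

*Proof.* The sum $\sum wg_L$ is at most $CpL^{3/4-s}$ for $s<3/4$, at most $Cp\ln^2L$ for $s=3/4$, and at most $Cp$ for $s>3/4$. Part (a) gives the upper bounds. Part (b) with $R=CL$ applies once $pL^{7/4-s}$ is large, which gives the lower bound for $s<3/4$. Part (c) gives the other lower bounds. ∎

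Since $g_L\le CL^{3/4}$, part (a) also shows that

$$\tau\le Cp^{4/7}\quad\text{whenever }\sum_xw(x)\le p\text{ and }p\text{ is small}. \tag{3}$$

This covers every model with at most $p$ shortcuts per site on average, however long or strong they are. By (b), this order is attained by shortcuts of fixed coupling spread uniformly over any range $R\ge Cp^{-4/7}$.

Sections 2.4–2.8 prove Theorem 2.

### 2.4. The lattice without shortcuts

Set $b=b_c-a/L$, and let $\phi$ be the infinite-volume FK measure of the pure lattice. Its correlation length is of order $1/(b_c-b)$, and so is its characteristic length [14, Theorem 1.3]. Fix the absolute constant $a$ so small that the latter exceeds $100L$. We use four known facts. In the first three, $2r\le R\le10L$.

- **(F1)** Open and dual circuits in annuli of size $r$ and fixed shape have probability at least $c$, under any boundary condition at distance of order $r$. Under any boundary condition on $B_{2r}$, the origin is joined to $\partial B_r$ with probability $\asymp r^{-1/8}$. See [18] and [14, Theorem 1.4].
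- **(F2)** If $X$ depends on edges in $B_r$ and $Y$ on edges outside $B_R$, then $|\operatorname{Cov}_\phi(X,Y)|\le C(r/R)\,\phi(|X|)\,\phi(|Y|)$. This is [14, Theorem 1.6(ii), (iii), (v)], with the critical mixing rate $\asymp1/R$ supplied by [19].
- **(F3)** For some $\eta>0$, two distinct clusters cross the annulus $B_R\setminus B_r$ with probability at most $C(r/R)^{1+\eta}$. This is [14, Theorem 1.6(iv)], with the stability and quasi-multiplicativity of arm probabilities from that paper.
- **(F4)** Under any boundary condition, $B_{2R}\setminus B_R$ is crossed with probability at most $Ce^{-cR/L}$. This is the coarse-graining estimate behind [14, Theorem 1.3].

We need a spin version of (F2). A function is *even* if it is invariant under reversal of all spins. We write $\langle\cdot\rangle^\zeta_\Lambda$ for the state in $\Lambda$ with the spins outside fixed to $\zeta$.

**Lemma 2.** *In the pure lattice, let $F\ge0$ be an even function of the spins in $B_r$, and let $Cr\le R\le L$. Then, for all $\zeta$,*

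$$|\langle F\rangle^\zeta_{B_R}-\langle F\rangle|\le C(r/R)\langle F\rangle .$$

*Proof.* We use the joint law $P$ of spins and FK edges $\omega$, and write $F^*=E[F\mid\omega]$.

*Step 1.* For spin configurations $\zeta'$ on $B_r$ and $\zeta$ on $\partial B_R$, with $R\ge8r$, we claim that

$$P(\zeta',\zeta)\le CP(\zeta')P(\zeta). \tag{4}$$

Given these spins, the edges between them follow the wired FK measure conditioned on a decreasing event. Let $\mathcal D_1$ and $\mathcal D_2$ be the events that dual circuits exist in $B_{2r}\setminus B_r$ and in $B_R\setminus B_{R/2}$. By FKG and (F1), $\mathcal D_1\cap\mathcal D_2$ has conditional probability at least $c$. Hence

$$cP(\zeta',\zeta)\le\phi\big(1_{\mathcal D_1}P(\zeta'\mid\omega)\cdot1_{\mathcal D_2}P(\zeta\mid\omega)\big).$$

The first factor depends on edges in $B_{2r}$ and the second on edges outside $B_{R/2}$. So (F2) gives (4).

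*Step 2.* Let $F$ be even on $B_r$, let $G$ depend on $\partial B_R$, and let $|F|,|G|\le1$. We claim that $|\operatorname{Cov}(F,G)|\le Cr/R$.

Because $F$ is even, $E[FG\mid\omega]=F^*G^*$ unless two clusters meet both $B_r$ and $\partial B_R$. By (F3), it suffices to bound $\operatorname{Cov}(F^*,G^*)$.

The function $F^*$ depends only on the partition of $B_r$ into clusters. Let $F_i$ be its value when only edges in $B_{2^ir}$ are used. Adding further edges changes $F_i$ only if two clusters cross from $B_r$ to $\partial B_{2^ir}$, an event of probability at most $C2^{-i(1+\eta)}$.

Let $Y$ depend on edges outside $B_\rho$, with $\rho\ge4r$. Telescope $F^*$ until $2^ir$ is of order $\rho/2$. Apply (F2) to each increment, and to the crossing event that bounds the remainder. This gives

$$|\operatorname{Cov}(F^*,Y)|\le C\sum_i\frac{2^ir}{\rho}\,2^{-i(1+\eta)}\phi(|Y|)\le C\frac r\rho\,\phi(|Y|).$$

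Telescope $G^*$ inwards in the same way, using the edges outside $B_{2^{-j}R}$, down to radius of order $r$. The $j$th increment has $L^1$ norm at most $C2^{-j(1+\eta)}$, and the remainder has norm at most $C(r/R)^{1+\eta}$. The last display, with $\rho\asymp2^{-j}R$, now sums to $Cr/R$.

*Step 3.* Let $G=1_\zeta/P(\zeta)$, where $\zeta$ is restricted to the outer boundary of $B_R$. Then $\langle F\rangle^\zeta_{B_R}-\langle F\rangle=\operatorname{Cov}(F,G)$. By the Markov property, we may replace $F$ and $G$ by their conditional expectations given $\partial B_{8r}$ and $\partial B_{R/8}$, respectively. By (4), these are bounded by $C\langle F\rangle$ and $C$. Apply Step 2. ∎

Let $F$ and $U$ be even functions on $B_r$. Taking $\min F=0$ and applying the lemma to $Fe^U$ and $e^U$ gives, for all $r\le R\le L$,

$$\operatorname{osc}_\zeta\frac{\langle Fe^U\rangle^\zeta_{B_R}}{\langle e^U\rangle^\zeta_{B_R}}\le C\frac rR\operatorname{osc}F. \tag{5}$$

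The constant does not depend on $U$. When $R/r$ is bounded, (5) is trivial.

### 2.5. Lower bounds on the shift

Use Lemma 1 with $t=\bar t/2\ge cw$. Keeping only the pairs at displacement $e_1$ or $e_2$ raises the lattice couplings by at least $c\min_i w(e_i)$. This proves (c).

For (b), take $b=b_c-a/L$ and tile the plane by translates of $B_{2L}$. The FK measure dominates independent free FK measures in these boxes, together with independent shortcuts open with probabilities $t(x)$.

In one box, let $X$ count the sites of $B_{L/4}$ joined to $\partial B_{L/2}$, and set $X=0$ unless there is an open circuit in $B_{L/2}\setminus B_{L/4}$. All counted sites lie in one cluster. By FKG and (F1),

$$EX\ge cL^{15/8},\qquad EX^2\le C\sum_{u,v\in B_{L/4}}(1+|u-v|)^{-1/4}\le CL^{15/4}.$$

So, with probability at least some $c_0>0$, the box is *good*: it contains a cluster of at least $c_0L^{15/8}$ sites. Select one such cluster in each good box.

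Group the boxes into squares of side between $R/4$ and $R/2$, each containing $n\asymp(R/L)^2$ boxes. Selected clusters in the same or adjacent squares are linked independently, with probability at least $1-e^{-\lambda/n}$. Both $n$ and $\lambda$ are as large as we wish if the constant in (b) is large.

By the Erdős–Rényi giant component theorem, a square contains a linked family of at least $c_0n/4$ selected clusters with probability close to one. Such families in adjacent squares are linked with probability at least $1-e^{-c\lambda n}$. This is independent site-bond percolation on $\mathbb Z^2$ with both parameters close to one. It percolates, which proves (b).

### 2.6. Short shortcuts preserve the critical estimates

For (a), take $b=b_c-a/L$ and $t=\bar t$. Then $K\le2w$, so

$$\varepsilon:=L\sum_xK(x)g_L(x)$$

is as small as we wish. Put $\ell=\lfloor L^{1/3}\rfloor$. Call a pair *short* if its length is at most $\ell$, and *long* if its length lies in $(\ell,L]$.

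A *short model* is the lattice with arbitrary couplings $0\le K'_{uv}\le K(u-v)$ on short pairs. In such a model, regions more than $\ell$ apart are independent given all other spins. Conditional expectations of even functions are even.

**Lemma 3.** *For small $\varepsilon$, every short model has the following properties, for $1\le r\le R\le L$ and boxes with any centre.*

*(i) $\operatorname{osc}_\zeta\langle F\rangle^\zeta_{B_R}\le C(r/R)\operatorname{osc}F$ for every even $F$ on $B_r$.*

*(ii) $\langle\sigma_0\rangle^+_{B_R}\le CR^{-1/8}$.*

*(iii) For $u,v\in\Lambda$, one has $\langle\sigma_u\sigma_v\rangle^+_\Lambda\le C(h_uh_v)^{-1/8}$. Here $h_u=\min\{\operatorname{dist}(u,\Lambda^c),1+|u-v|,L\}$, and $h_v$ is defined likewise.*

*(iv) $\operatorname{osc}_\zeta\langle\sigma_u\sigma_v\rangle^\zeta_{B_R(u)}\le C|u-v|^{3/4}/R$ if $4|u-v|\le R$.*

*Proof.* In the pure lattice, (i) is (5) and (ii) follows from (F1). For (iii), fix to $+$ all spins outside the boxes of radii $h_u/4$ and $h_v/4$ about $u$ and $v$. For (iv), condition on the outside of $B_{2|u-v|}(u)$, which gives an even function bounded by $C|u-v|^{-1/4}$, and apply (i).

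If the couplings on a set $E$ of pairs are multiplied by $\theta\in[0,1]$, then

$$\frac{d}{d\theta}\langle F\rangle_\theta=\sum_{e\in E}K'_e\operatorname{Cov}_\theta(F,\sigma_e). \tag{6}$$

Every intermediate model is short. The pairs meeting a box of radius $R\le C\ell$ have total coupling at most $CR^2/L\le C/R$. Hence (i), (ii) and (iv) hold at these scales.

*Proof of (i).* Let $A\ge1$ be the least constant for which (i) holds for all short models and all $r,R$. For a short pair of displacement $x$, conditioning first on the outside of $B_{4\ell}(u)$ shows that (iv) holds with constant $CA$.

Take $r\ge\ell$, $R\ge1000r$ and $\operatorname{osc}F\le1$. Remove every pair having an endpoint $u$ with $20r\le|u|\le R/4$. What remains inside $B_{R/4}$ is the pure lattice with an even perturbation supported in $B_{20r}$. By (5), the oscillation of $\langle F\rangle^\zeta_{B_R}$ in this model is at most $Cr/R$.

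To estimate the effect of the removal, consider one such pair $e$, with $|u|=\rho$, in an intermediate model. Put

$$\tilde F=E[F\mid B_{\rho/4}^c],\qquad\tilde f=E[\sigma_e\mid B_{\rho/4}(u)^c].$$

Conditional independence gives $\operatorname{Cov}^\zeta(F,\sigma_e)=\operatorname{Cov}^\zeta(\tilde F,\tilde f)$. After subtracting constants,

$$|\tilde F|\le CAr/\rho,\qquad|\tilde f|\le CA|x|^{3/4}/\rho .$$

The functions $\tilde F$, $\tilde f$ and $\tilde F\tilde f$ are even and supported in $B_{2\rho}$. Applying (i) to all three yields

$$\operatorname{osc}_\zeta\operatorname{Cov}^\zeta(F,\sigma_e)\le CA^3\,\frac r\rho\cdot\frac{|x|^{3/4}}\rho\cdot\frac\rho R .$$

Since $\sum_{0<|u|\le R}|u|^{-1}\le CL$, formula (6) shows that the removal changes the oscillation by at most $CA^3\varepsilon\,r/R$.

For $r<\ell$, first condition on the outside of $B_\ell$ and use the small-scale bound. Bounded ratios $R/r$ are trivial. Altogether,

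$$A\le C_1+C_1\varepsilon A^3 .$$

The same inequality holds with $K$ replaced by $\theta K$. The corresponding constant $A(\theta)$ is continuous in $\theta$, and $A(0)\le C_1$. If $8C_1^3\varepsilon<1$, it can never equal $2C_1$. This proves (i), and also (iv) for short pairs.

*Proof of (ii).* Let $A'$ be the best constant, which is finite, and take $R\ge1000\ell$. Remove the pairs meeting $B_{R/4}$. The remaining magnetization is at most $CR^{-1/8}$.

Pairs meeting $B_{20\ell}$ contribute at most $C/\ell\le CR^{-1/8}$ to (6). For any other removed pair, the same conditioning as above gives

$$|\operatorname{Cov}(\sigma_0,\sigma_e)|\le CA'\rho^{-1/8}|x|^{3/4}/\rho .$$

These terms sum to at most $CA'\varepsilon R^{-1/8}$. Thus $A'\le C+C\varepsilon A'$, which proves (ii).

*Proof of (iii) and (iv).* If $|u-v|\ge4\ell$, the two boxes used in the pure case are more than $\ell$ apart, so (ii) gives (iii). Otherwise fix to $+$ the spins outside $B_{8\ell}(u)$ and remove all shortcuts, at a cost $C/\ell\le C(h_uh_v)^{-1/8}$. For long pairs, (iv) follows from (iii) and (i) as in the pure case. ∎

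### 2.7. Long shortcuts inside one cell

**Lemma 4.** *Let $Q$ be a square of $(L-1)^2$ sites, and let $V$ be the sum of $K(u-v)\sigma_u\sigma_v$ over the long pairs in $Q$. For small $\varepsilon$ and every short model, there is a number $v_Q$ such that*

$$\langle e^{2|V-v_Q|}\rangle^\zeta_Q\le e^{C\varepsilon}\quad\text{for all }\zeta.$$

*Proof.* We use the norm $\|X\|=\inf\{y>0:Ee^{|X|/y}\le2\}$. It is equivalent to $\sup_{k\ge1}\|X\|_{L^k}/k$. For independent centred variables it satisfies [20, §§2.7–2.8]

$$\Big\|\sum X_i\Big\|\le C\Big(\sum\|X_i\|^2\Big)^{1/2}. \tag{7}$$

Fix a long displacement $x$ and put $n=|x|$. Let $f_u=\sigma_u\sigma_{u+x}$ if both sites lie in $Q$, and $f_u=0$ otherwise. We will find $v_x$, independent of $\zeta$, with

$$\Big\|\sum_uf_u-v_x\Big\|\le CLn^{3/4}\ln(2+L/n). \tag{8}$$

Since $n^3>L$, the right side is at most $CLg_L(x)$. Summing over $x$ gives $\|V-v_Q\|\le C\varepsilon$, and the lemma follows from Jensen's inequality.

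Use nested dyadic squares $D$ of sides $m=m_0,2m_0,\dots$, where $8n\le m_0<16n$, ending with one square that contains $Q$. Let $D^*$ be the intersection of $Q$ with the concentric square of side $3m$. Define

$$V_D=\sum_{u\in D}f_u,\qquad Y_D=E[V_D\mid(D^*)^c].$$

*The smallest squares.* Let $D$ have side $m_0$, and put $G(u,v)=\langle\sigma_u\sigma_v\rangle^+_{D^*}$ and $S=(D\cup(D+x))\cap Q$. Lemma 3(iii) gives

$$\sum_{u\in D\cap Q\cap(Q-x)}G(u,u+x)\le Cn^{7/4},\qquad\sum_{u,v\in S}G(u,v)^2\le Cn^{7/2}.$$

Newman's Gaussian inequality [21] bounds each $2k$-spin correlation by the sum, over pairings, of products of $G$. It applies to the plus state after the exterior is contracted to one spin.

In $\langle V_D^k\rangle^+$, each pairing factors into cycles. A cycle of length one is bounded by the first sum above. A cycle of length $j\ge2$ is a trace of $j$ matrices, each of Hilbert–Schmidt norm at most $Cn^{7/4}$. For even $k$ and any boundary condition on $D^*$, we obtain

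$$\langle V_D^k\rangle\le\langle V_D^k\rangle^+\le(2k-1)!!\,(Cn^{7/4})^k .$$

Hence $\|V_D-Y_D\|\le Cn^{7/4}$, conditionally on any exterior spins.

*Oscillations.* For $D$ of any side $m$, put $\rho_u=\min\{m,\operatorname{dist}(u,Q^c)-1\}$. If $\rho_u\ge4n$, Lemma 3(iv) bounds the contribution of $f_u$ to $\operatorname{osc}Y_D$ by $Cn^{3/4}/\rho_u$. By Lemma 3(iii), the other sites contribute at most $Cmn^{3/4}$ in total. Therefore

$$\operatorname{osc}Y_D\le\begin{cases}Cmn^{3/4},&\text{if the tripled square lies in }Q,\\ Cmn^{3/4}\ln(2+L/n),&\text{always}.\end{cases} \tag{9}$$

*Summation.* Put $X_D=V_D-Y_D$ at the lowest level. At higher levels put $X_D=\sum_{D'}Y_{D'}-Y_D$, where $D'$ runs over the four children of $D$. Then

$$\sum_uf_u=\sum_DX_D+Y_{\rm top}.$$

Each $X_D$ is centred given the spins outside $D^*$, and depends only on spins within distance $\ell$ of $D^*$. Split each level into 16 classes in which the sets $D^*$ are more than $\ell$ apart. Within a class, the $X_D$ are independent and centred given the spins outside the union of these sets. So (7) applies conditionally.

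The lowest level has norm at most $C(L/n)n^{7/4}=CLn^{3/4}$. A higher level has $O(L^2/m^2)$ squares, of which only $O(L/m)$ need the second bound in (9). Its norm is at most

$$CLn^{3/4}\big(1+\sqrt{m/L}\,\ln(2+L/n)\big).$$

There are $O(\ln(2+L/n))$ levels, and the factors $\sqrt{m/L}$ have a bounded sum. Finally, (9) bounds the dependence of $Y_{\rm top}$ on $\zeta$. This proves (8). ∎

### 2.8. Absence of order

The grid of sites having a coordinate in $L\mathbb Z$ divides the plane into cells $Q$. Define the *cut model* by keeping all lattice edges, but only those shortcuts whose two endpoints lie inside one cell. Its cells are independent given the grid spins.

*Crossings are unlikely.* For a large integer $M$, consider the annulus $ML\le|u|\le5ML$. Contract its inner boundary to one spin $\sigma_{\rm in}$ and fix its outer boundary to $+$. Then $\langle\sigma_{\rm in}\rangle$ is the FK crossing probability.

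First include only the short pairs. Remove those meeting the region $2ML\le|u|\le4ML$. By Lemma 3(iv), each satisfies $|\operatorname{Cov}(\sigma_{\rm in},\sigma_e)|\le C|x|^{3/4}/L$. So (6) bounds the total change by $CM^2\varepsilon$. After the removal, (F4) bounds the crossing probability by $Ce^{-cM}$.

Adding the long pairs reweights the grid spins by $\prod_Q\langle e^{V}\rangle^\zeta_Q$. By Lemma 4, the logarithm of this factor has oscillation at most $CM^2\varepsilon$. Wiring the two boundaries together increases the crossing probability by at most a factor of 2. Thus, for $M^2\varepsilon\le1$ and any FK boundary condition, the cut model crosses the annulus with probability at most

$$Ce^{-cM}+CM^2\varepsilon .$$

We make this as small as needed by fixing first $M$ and then $\varepsilon$.

*Susceptibility of the cut model.* Work on a torus $\mathbb T$ whose side $N$ is a large multiple of $2ML$, and let $G'$ be the two-point function. For $u\in Q$, let $\mu(u)=\langle\sigma_u\rangle^+_Q$ in the cut model. On the grid, let $\mu(u)=1$.

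Suppose $u$ and $v$ are not in the same cell. An open path between them joins both to the grid. It also visits a chain of at least $c|u-v|/L$ boxes of radius $ML$. Apart from boundedly many near the endpoints, a fixed fraction of these have disjoint surrounding annuli, all of which are crossed. The number of chains is at most exponential in their length. Successive conditioning therefore gives

$$G'(u,v)\le C\mu(u)\mu(v)e^{-c|u-v|/L}. \tag{10}$$

Let $S_Q=\sum_{u\in Q}\sigma_u$. With short pairs only, Lemma 3(iii) gives $\langle S_Q^2\rangle^+_Q\le CL^{15/4}$, and the Gaussian inequality gives $\langle S_Q^4\rangle^+_Q\le CL^{15/2}$. By Lemma 4, adding the long pairs multiplies the measure by a density of bounded $L^2$ norm. So, by Cauchy–Schwarz, the cut model satisfies

$$\langle S_Q^2\rangle^+_Q\le CL^{15/4},\qquad\sum_{u\in Q}\mu(u)\le CL^{15/8}.$$

Using the first bound for pairs in one cell and (10) for all other pairs, we get

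$$\chi':=|\mathbb T|^{-1}\sum_{u,v}G'(u,v)\le C_2L^{7/4}.$$

*Restoring the cut shortcuts.* Now include all shortcuts of length less than $N/2$. This model is translation invariant. Denote its two-point function by $G$ and its susceptibility by $\chi$. Formula (6), the four-spin Gaussian inequality and Griffiths' inequality give

$$G(y,z)\le G'(y,z)+\sum_{(u,v)\text{ cut}}K(u-v)\,G(y,u)\,G(v,z),$$

where the sum is over ordered pairs. The total cut coupling per site is at most

$$C\sum_xK(x)\min(1,|x|/L)\le C_3\varepsilon L^{-7/4}.$$

Summing over $y$ and $z$ yields

$$\chi\le C_2L^{7/4}+C_3\varepsilon L^{-7/4}\chi^2 .$$

This also holds with $K$ replaced by $\theta K$. The susceptibility is continuous in $\theta$, and equals $\chi'$ at $\theta=0$. If $4C_2C_3\varepsilon<1$, it can never reach $2C_2L^{7/4}$.

The bound is uniform in $N$. By Griffiths' inequality, the free state on $\mathbb Z^2$ has finite susceptibility. For a summable, translation-invariant ferromagnet this implies zero spontaneous magnetization [22]. By Lemma 1, $J/T_C\ge b_c-a/L$, which proves (a). ∎

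### 2.9. Comparison with earlier laws, and three dimensions

Inequality (3) excludes the law $p^{1/2}$ of [3] for every distribution of added shortcuts considered here. The exponent $4/7$ predicted in [5] is the limit $s\to0$ of (2). As $s$ grows, the exponent rises continuously to $1$ and stays there from $s=3/4$ on. This threshold is smaller than the value $7/4$ at which the critical exponents are expected to become short-range [9].

Two questions remain open here. At $s=3/4$ we have determined the exponent, but not the logarithmic factor, which we expect to be $|\ln p|$. In three dimensions, scaling suggests $\tau\propto p^{1/\max(1,\gamma-s\nu)}$, where $\gamma$ and $\nu$ are the exponents of the pure lattice. Our proof uses the planar estimates (F1)–(F4) and does not establish that formula.
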